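# A short proof of Adamczak's logarithmic Sobolev inequality for convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak proved that products of measures from a class $\mathcal M(m,\sigma^2)$ satisfy a dimension-free logarithmic Sobolev inequality for convex functions. We give a short elementary proof, with the explicit constant $4(m^2+2\sigma^2)$. Chebyshev's integral inequality bounds the entropy of $e^\varphi$ by a linear functional of $\varphi'^2e^\varphi$, and it then suffices to estimate this functional on half-lines.

## 1. The theorem and its history

Write $x_\pm=\max(\pm x,0)$ and $\mathbb E[W;A]=\mathbb E[W\mathbf 1_A]$. For $W\ge0$ let
$$\operatorname{Ent}W=\mathbb E[W\log W]-\mathbb EW\log\mathbb EW,$$
with $\operatorname{Ent}W=\infty$ if $W\log W$ is not integrable.

Let $m>0$ and $\sigma\ge0$. The law of a real random variable $X$ belongs to $\mathcal M(m,\sigma^2)$ if
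$$\int_r^\infty x\,\mathbb P(X\ge x)\,dx\le\sigma^2\,\mathbb P(X\ge r)\qquad\text{for all }r\ge m,\tag{1}$$
and the same holds for $-X$. Throughout,
$$K=m^2+2\sigma^2 .$$

**Theorem.** *Let $\mathbf X=(X_1,\dots,X_n)$ have independent coordinates with laws in $\mathcal M(m,\sigma^2)$.*

*(a) For every convex $C^1$ function $\varphi:\mathbb R^n\to\mathbb R$,*
$$\operatorname{Ent}e^{\varphi(\mathbf X)}\le 4K\,\mathbb E\big[|\nabla\varphi(\mathbf X)|^2e^{\varphi(\mathbf X)}\big].$$

*(b) For every convex $1$-Lipschitz function $\varphi:\mathbb R^n\to\mathbb R$ and every $t\ge0$,*
$$\mathbb P\big(\varphi(\mathbf X)\ge\mathbb E\varphi(\mathbf X)+t\big)\le e^{-t^2/(16K)}.$$

This is the main theorem of Adamczak [1, Theorem 3], where an unspecified constant $C(m,\sigma^2)$ stands in place of $4K$.

### Previous proofs

For bounded variables, concentration of convex functions is due to Talagrand [11], and the logarithmic Sobolev inequality to Ledoux [9]. I know of two routes to the theorem above.

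**The direct route.** Adamczak [1] bounds the one-dimensional entropy by
$$\iint\varphi'(x)\varphi'(y)e^{\varphi(y)}\,\mathbb P(X\le x\wedge y)\,\mathbb P(X\ge x\vee y)\,dx\,dy .$$
He splits the plane into quadrants, and splits further according to the position of the minimum of $\varphi$ relative to an auxiliary threshold. The estimates take four lemmas and a proposition on tail decay. Adamczak and Strzelecki [2] extend this scheme to modified logarithmic Sobolev inequalities.

**The transport route.** Let $U$ be the monotone map sending the symmetric exponential law to the law of $X$. Gozlan, Roberto, Samson, Shu and Tetali [7] show that the condition
$$U(x+h)-U(x)\le C\sqrt{1+h}\qquad(x\in\mathbb R,\ h>0)$$
characterizes a weak transport-entropy inequality. By [8], that inequality implies (a) with some constant. The condition is strictly weaker than Adamczak's, and Shu and Strzelecki [10] proved that it is also necessary. This route uses a structure theorem for weak optimal transport, a discrete logarithmic Sobolev inequality for the exponential law, and Hamilton–Jacobi semigroups. Its conclusions are more general than the theorem above, and I do not reprove them.

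### What is new

The contribution is the proof, and the numerical constant it gives. Since $\varphi$ and $e^\varphi$ are both convex, their derivatives are positively correlated on every interval, whatever their signs. This replaces Adamczak's double integral by a single integral $\int\varphi'^2e^\varphi\,d\nu$, where the measure $\nu$ does not depend on $\varphi$.

The two sides of the desired inequality then have the same integrand, and it remains to compare $\nu$ with the law of $X$ on half-lines. That comparison follows from one inequality between real numbers. The quadrants, the auxiliary threshold, the case analysis on the minimum of $\varphi$ and the tail-decay proposition all disappear, and no transport theory is needed.

The other ingredients are known. Symmetrization with an independent copy is as in [9, 1]. Reduction to half-lines is a standard device in this subject; see [3], [1, Lemma 1] and [5, Lemma 1]. Up to normalization and translation, $\nu$ is the zero-bias distribution of Goldstein and Reinert [6], although no result about that distribution is used.

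The only result quoted without proof is the usual tensorization of entropy [4, Theorem 4.22], which [1] also uses. If $W\ge0$ is a function of independent variables $X_1,\dots,X_n$ and $W\log W$ is integrable, then
$$\operatorname{Ent}W\le\sum_{i=1}^n\mathbb E\operatorname{Ent}_iW,\tag{2}$$
where $\operatorname{Ent}_i$ is the entropy in $X_i$ with the other variables fixed.

## 2. The proof in dimension one

Let $X$ have law $\mu\in\mathcal M(m,\sigma^2)$. We use the hypothesis in the form
$$\mathbb E\big[X_+^2-t_+^2\,;\,X\ge t\big]\le K\,\mathbb P(X\ge t)\qquad\text{for all }t\in\mathbb R.\tag{3}$$
To see this, put $r=\max(t,m)$. Then $X_+^2-t_+^2\le m^2+(X_+^2-r^2)_+$, and by (1),
$$\mathbb E(X_+^2-r^2)_+=\int_r^\infty2x\,\mathbb P(X\ge x)\,dx\le2\sigma^2\,\mathbb P(X\ge t).$$
Taking $t=0$ in (3), for $X$ and for $-X$, gives $\mathbb EX_\pm^2\le K$.

Let $Y$ be an independent copy of $X$. Define a measure $\nu$ on $\mathbb R$ by
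$$\int f\,d\nu=\mathbb E\Big[(X-Y)\int_Y^Xf(s)\,ds\,;\,Y<X\Big]\qquad(f\ge0\text{ Borel}).$$
Let $\varphi:\mathbb R\to\mathbb R$ be convex and $C^1$, with $\varphi(X)e^{\varphi(X)}$ integrable, and put $g=\varphi'^2e^\varphi$. We prove
$$\operatorname{Ent}e^{\varphi(X)}\ \le\ \int g\,d\nu\ \le\ 4K\int g\,d\mu.\tag{4}$$

**Step 1: the first inequality.** The variables $e^{\varphi(X)}$ and $\varphi(X)$ are integrable, the latter because $\varphi$ lies between an affine function and $e^\varphi$. Jensen's inequality $\log\mathbb Ee^{\varphi(X)}\ge\mathbb E\varphi(X)$ gives
$$\operatorname{Ent}e^{\varphi(X)}\le\operatorname{Cov}\big(\varphi(X),e^{\varphi(X)}\big)=\mathbb E\big[(\varphi(X)-\varphi(Y))(e^{\varphi(X)}-e^{\varphi(Y)})\,;\,Y<X\big].$$
If $u$ and $v$ are nondecreasing and $y<x$, integrating $(u(a)-u(b))(v(a)-v(b))\ge0$ over $[y,x]^2$ gives Chebyshev's inequality
$$\int_y^xu\cdot\int_y^xv\le(x-y)\int_y^xuv .$$
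For the nondecreasing functions $u=\varphi'$ and $v=(e^\varphi)'$, this reads
$$(\varphi(x)-\varphi(y))(e^{\varphi(x)}-e^{\varphi(y)})\le(x-y)\int_y^xg .$$
The first inequality in (4) follows.

**Step 2: $\nu(H)\le4K\mu(H)$ for every closed half-line $H$.** Replacing $X$ by $-X$ reflects both $\mu$ and $\nu$, so we may take $H=[t,\infty)$. For $y<x$, let $\ell$ be the length of $[y,x]\cap H$. We claim that
$$(x-y)\,\ell\le2\big(x_+^2-t_+^2+y_-^2\big)\mathbf 1_{\{x\ge t\}}.\tag{5}$$
If $x<t$, both sides vanish. If $x\ge t$ and $t\le0$, then
$$(x-y)\ell\le(x_++y_-)^2\le2x_+^2+2y_-^2 .$$
If $x\ge t>0$, then
$$(x-y)\ell\le(x+y_-)(x-t)\le x(x-t)+(x-t)^2+y_-^2\le2(x^2-t^2)+y_-^2 .$$
This proves (5). Taking expectations, and using (3) and independence,
$$\nu(H)\le2\,\mathbb E\big[X_+^2-t_+^2\,;\,X\ge t\big]+2\,\mathbb EY_-^2\;\mathbb P(X\ge t)\le4K\mu(H).$$
Letting $t\to-\infty$ gives the same bound for $H=\mathbb R$.

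**Step 3: the second inequality.** We have $g=h^2$, where $h=2(e^{\varphi/2})'$ is continuous, and is nondecreasing because $e^{\varphi/2}$ is convex. For $s>0$, the set $\{g\ge s\}$ is the disjoint union of $\{h\ge\sqrt s\}$ and $\{h\le-\sqrt s\}$. Each of these is a closed half-line, the whole line, or empty. By Step 2,
$$\int g\,d\nu=\int_0^\infty\nu(g\ge s)\,ds\le4K\int_0^\infty\mu(g\ge s)\,ds=4K\int g\,d\mu .$$
This proves (4). $\square$

## 3. Passing to dimension $n$

What remains is tensorization and Herbst's argument. We give the routine details, including the integrability checks.

**Integrability.** Let $Z=(X_i)_+^2$ or $Z=(X_i)_-^2$. By (3), $\mathbb E(Z-s)_+\le K\,\mathbb P(Z\ge s)$ for $s>0$. Integrating against $ks^{k-1}\,ds$ gives
$$\mathbb EZ^{k+1}\le(k+1)K\,\mathbb EZ^k\qquad(k\ge1).$$
Since $\mathbb EZ\le K$, we get $\mathbb EZ^k\le k!\,K^k$, and so $\mathbb Ee^{Z/(2K)}\le2$. By independence,
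$$\mathbb Ee^{|\mathbf X|^2/(2K)}<\infty.\tag{6}$$

**Proof of (a).** We may assume that the right-hand side is finite. We may also assume $\varphi(0)=0$, since adding a constant to $\varphi$ multiplies both sides by the same factor. By convexity,
$$\varphi(x)\le|\nabla\varphi(x)|\,|x|\le\max\big\{4K|\nabla\varphi(x)|^2,\ |x|^2/(4K)\big\}.$$
Since $-1\le ue^u\le e^{2u}$ for all real $u$, it follows that
$$-1\le\varphi(x)e^{\varphi(x)}\le4K|\nabla\varphi(x)|^2e^{\varphi(x)}+e^{|x|^2/(2K)}.$$
Thus $\varphi(\mathbf X)e^{\varphi(\mathbf X)}$ is integrable by (6). By Fubini's theorem, (4) applies in each coordinate for almost every value of the other coordinates. Hence (2) gives
$$\operatorname{Ent}e^{\varphi(\mathbf X)}\le\sum_{i=1}^n4K\,\mathbb E\big[(\partial_i\varphi(\mathbf X))^2e^{\varphi(\mathbf X)}\big],$$
which is (a). $\square$

**Proof of (b).** Suppose first that $\varphi$ is also $C^1$. By (6), the function $L(\lambda)=\log\mathbb Ee^{\lambda\varphi(\mathbf X)}$ is finite and smooth. For $\lambda>0$, part (a) applied to $\lambda\varphi$ gives
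$$\frac{d}{d\lambda}\frac{L(\lambda)}\lambda=\frac{\operatorname{Ent}e^{\lambda\varphi(\mathbf X)}}{\lambda^2\,\mathbb Ee^{\lambda\varphi(\mathbf X)}}\le4K .$$
Since $L(\lambda)/\lambda\to\mathbb E\varphi(\mathbf X)$ as $\lambda\downarrow0$, we obtain
$$\mathbb Ee^{\lambda(\varphi(\mathbf X)-\mathbb E\varphi(\mathbf X))}\le e^{4K\lambda^2}\qquad(\lambda\ge0).$$
This bound extends to every convex $1$-Lipschitz function, because its mollifications are smooth, convex and $1$-Lipschitz, and converge to it uniformly. Markov's inequality with $\lambda=t/(8K)$ gives (b). $\square$

## 4. Two remarks

Neither remark is needed for the proof.

**The constant in (a) is optimal up to a factor of $8$, for all $m$ and $\sigma$.** Let $X=\varepsilon\sqrt{m^2+2\sigma^2E}$, where $\varepsilon$ is a uniform random sign and $E$ is an independent standard exponential variable. Then (1) holds with equality, and $\operatorname{Var}X=K$. As $\lambda\to0$, we have $\operatorname{Ent}e^{\lambda X}\sim K\lambda^2/2$. So $4K$ cannot be replaced by anything smaller than $K/2$.

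**The half-line comparison characterizes Adamczak's class.** Suppose that $\mathbb EX^2<\infty$ and that $\nu(H)\le C\mu(H)$ for all closed half-lines $H$. For $t>2|\mathbb EX|$ we have $X-\mathbb EX\ge(X+t)/4$ on $\{X\ge t\}$. Therefore
$$\nu([t,\infty))=\operatorname{Cov}\big(X,(X-t)_+\big)\ge\tfrac14\,\mathbb E[X^2-t^2;X\ge t]=\tfrac12\int_t^\infty x\,\mathbb P(X\ge x)\,dx .$$
The same argument applies to $-X$, so $\mu\in\mathcal M(m,2C)$ for every $m>2|\mathbb EX|$.

## References

1. R. Adamczak, *Logarithmic Sobolev inequalities and concentration of measure for convex functions and polynomial chaoses*, Bull. Pol. Acad. Sci. Math. 53 (2005), 221–238. arXiv:math/0505175.
2. R. Adamczak and M. Strzelecki, *Modified log-Sobolev inequalities for convex functions on the real line. Sufficient conditions*, Studia Math. 230 (2015), 59–93. arXiv:1505.05493.
3. S. G. Bobkov and F. Götze, *Discrete isoperimetric and Poincaré-type inequalities*, Probab. Theory Related Fields 114 (1999), 245–277.
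4. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.
5. N. Feldheim, A. Marsiglietti, P. Nayar and J. Wang, *A note on the convex infimum convolution inequality*, Bernoulli 24 (2018), 257–270. arXiv:1505.00240.
6. L. Goldstein and G. Reinert, *Stein's method and the zero bias transformation with application to simple random sampling*, Ann. Appl. Probab. 7 (1997), 935–952.
7. N. Gozlan, C. Roberto, P.-M. Samson, Y. Shu and P. Tetali, *Characterization of a class of weak transport-entropy inequalities on the line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018), 1667–1693. arXiv:1509.04202.
8. N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, *Kantorovich duality for general transport costs and applications*, J. Funct. Anal. 273 (2017), 3327–3405.
9. M. Ledoux, *On Talagrand's deviation inequalities for product measures*, ESAIM Probab. Statist. 1 (1995/97), 63–87.
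10. Y. Shu and M. Strzelecki, *A characterization of a class of convex log-Sobolev inequalities on the real line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018), 2075–2091. arXiv:1702.04698.
11. M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.
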